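\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill $\triangleleft$\par\medskip}

\newcommand \comp[1] {\ast_{#1}}
\newcommand \free[1] {{#1}^{\ast}}
\newcommand \NN {\mathbb N}
\newcommand \wt[1] {\mathrm{w}_{#1}}
\newcommand \thk {\mathrm{th}}
\newcommand \yy {\mathbf y}
\newcommand \Wf {\mathsf{Wf}}
\newcommand \Eq {\mathsf{Eq}}
\newcommand \step[1] {\par\medskip\noindent $\triangleright$ {\em Step~{#1}.}}

\title{The word problem for free complexes\\ is EXPSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that deciding the equality of two cells in the free strict
$\infty$-category on a polygraph is EXPSPACE-complete. In each fixed
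dimension $n\geq 3$ the problem is PSPACE-complete, and it is already so
for one finite $3$-polygraph.
\end{abstract}

\section{Introduction}\label{sec:intro}

The cells of the strict $\infty$-category freely generated by a
polygraph~\cite{burroni}, or computad~\cite{street}, are written as formal
products of generators. The {\em word problem} asks whether two such
expressions denote the same cell. It underlies all computation with
polygraphs: even checking that a product is defined means comparing a target
with a source. The following is known.
\begin{itemize}
\item Makkai proved that the problem is decidable in all
  dimensions~\cite{makkai}. Forest improved and implemented the
  procedure~\cite{forest} (see also~\cite[appendix~D]{book}). Both algorithms
  search through the decompositions of a cell.
\item In dimension $2$, where cells are planar string diagrams, Delpeuch and
  Vicary replaced this search by a polynomial time algorithm~\cite{dv}.
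\end{itemize}
This leaves open whether an efficient algorithm exists from dimension $3$ on,
and more generally what the complexity of the problem is. We know of no
earlier hardness result for it.

We answer both questions here. The word problem is PSPACE-complete in each
fixed dimension $n\geq 3$, even for a suitable fixed polygraph
(theorem~\ref{thm:fixed}). With no bound on the dimension, it is
EXPSPACE-complete (theorem~\ref{thm:general}). In particular Makkai's problem
has no polynomial time solution, unconditionally.

Our method comes from M\'etayer's proof that idempotents split among free
$\infty$-categories~\cite{metayer}. That proof counts the occurrences of
generators in a cell, and exploits the fact that these {\em weights} are
nonnegative. It then isolates a single generator in a {\em thin context}, and
studies this context one dimension lower. We use the first idea to bound the
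size of the expressions needed in the proof of an equality. We use the second,
together with a retraction between free $\infty$-categories, to hide an
exponentially large problem of dimension $3$ in a small problem of high
dimension.

Section~\ref{sec:basic} fixes the syntax. Section~\ref{sec:walks} translates
computations into equalities between $3$-cells. In section~\ref{sec:main} we
deduce the two theorems from a lemma on thin contexts, proved in
appendix~\ref{annex:contexts}, and from a space bound, proved in
appendix~\ref{annex:space}.

The source of hardness is best seen in a simpler situation, which we only
sketch. A $3$-polygraph with one $0$-generator and no $1$-generator is a Petri
net~\cite{guiraud}: its $2$-cells are multisets of tokens, and its $3$-cells
are firing sequences, up to the permutation of concurrent
transitions~\cite{bd,dmm}. Given a set of clauses in boolean variables $x_i$,
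take one kind of token for each clause. Let the transition $\alpha_i$ consume
a token for each clause containing $\neg x_i$ and produce one for each clause
containing $x_i$. Let $\chi$ consume and give back one token of each kind. Now
start from the sum of the sources of the $\alpha_i$, and fire every transition
once. If we declare $x_i$ true when $\alpha_i$ precedes $\chi$, we get a
satisfying assignment, and permuting $\alpha_i$ with $\chi$ flips $x_i$. So
equality of cells expresses connectivity in the graph of satisfying
assignments, which is PSPACE-complete~\cite{gkmp}.

To work with a fixed polygraph, we shall add a $1$-generator, whose copies
divide the plane into regions, and impose local constraints only. Generators
of higher dimension then serve as abbreviations for very long rows of regions.

\section{Basic notions}\label{sec:basic}

\subsection{Complexes}

As in~\cite{metayer}, a {\em complex} is a strict $\infty$-category, and
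products are written in diagrammatic order. We identify each cell with its
iterated units. The {\em thickness} $\thk(x)$ is the least $k$ such that $x$ is
a $k$-cell. The $k$-source $\sigma_kx$ and the $k$-target $\tau_kx$ are then
defined for all $k$, and equal $x$ when $k\geq\thk(x)$. The product
$x\comp k y$ is defined when $\tau_kx=\sigma_ky$, and
\begin{equation}\label{eq:boundary}
\begin{array}{lll}
\sigma_j(x\comp k y)=\sigma_jx, & \tau_j(x\comp k y)=\tau_jy & (j\leq k),\\
\sigma_j(x\comp k y)=\sigma_jx\comp k\sigma_jy, &
\tau_j(x\comp k y)=\tau_jx\comp k\tau_jy & (j>k).
\end{array}
\end{equation}
Products are associative, satisfy $\sigma_kx\comp k x=x=x\comp k\tau_kx$, and
obey the {\em exchange} rule
\[
(x\comp j y)\comp k(x'\comp j y')=(x\comp k x')\comp j(y\comp k y')
\qquad(k<j)
\]
whenever the left-hand side is defined.

\subsection{Polygraphs}

A {\em polygraph} $S$ and its free complex $\free S$ are built one dimension
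at a time~\cite{burroni,book}. The $0$-cells are the $0$-generators. Each
$(k{+}1)$-generator has a source and a target, which are parallel $k$-cells,
and the $(k{+}1)$-cells are obtained by adjoining these generators freely. This
leaves the $k$-cells unchanged. Thus a morphism defined on $k$-cells extends
uniquely to $(k{+}1)$-cells once we choose, for each $(k{+}1)$-generator, an
image with the correct source and target. An {\em $n$-polygraph} has no
generator of dimension $>n$.

For $k\geq 1$, the {\em weight} $\wt k(x)$ of a $k$-cell $x$ is the number of
occurrences of $k$-generators in $x$. Formally, $\wt k$ is the morphism sending
each $k$-generator to $1$, with values in the $k$-category having $(\NN,+)$ as
its $k$-cells and a single cell in each lower dimension. It vanishes on cells
of thickness $<k$, and
\begin{equation}\label{eq:additive}
\wt k(x\comp j y)=\wt k(x)+\wt k(y)\qquad(j<k).
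\end{equation}
We put $\wt 0(x)=1$ for each $0$-cell $x$.

\subsection{Terms}\label{subsec:terms}

A {\em term} is a finite binary tree whose leaves are generators and whose
nodes are symbols $\comp k$. Its {\em dimension} is the largest dimension of
its leaves. It is an {\em $n$-term} if its dimension is $\leq n$ and all its
nodes have $k<n$. It is {\em well-formed} if all its products are defined, and
then it has a {\em value} in $\free S$. Each $n$-cell is the value of a
well-formed $n$-term.

\begin{definition}
An instance of the {\em word problem} consists of an integer $n$, written in
unary, a finite list of generators of dimension $\leq n$, two $k$-terms as the
source and target of each $(k{+}1)$-generator, and two $n$-terms $s$, $t$. It is
positive if these data define a polygraph over which $s$ and $t$ are
well-formed and have the same value.
\end{definition}
Writing units explicitly would change the length of an instance only
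polynomially. All our reductions are many-one and run in polynomial time.

A term is {\em reduced} if, at each node $\comp k$, both subterms have dimension
$>k$. We define the {\em pruning} $t^\circ$ of a term by $t^\circ=t$ for a leaf,
and
\[
(s\comp k t)^\circ=
\begin{cases}
s^\circ & \text{if }\dim t\leq k,\\
t^\circ & \text{if }\dim s\leq k<\dim t,\\
s^\circ\comp k t^\circ & \text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lemma:prune}
If $t$ is well-formed with value $x$, then $t^\circ$ is well-formed and reduced
with value $x$, and $\dim t=\dim t^\circ=\thk(x)$.
\end{lemma}
\begin{proof}
A well-formed reduced term of dimension $d$ is a $d$-term whose value has
positive weight $\wt d$, hence thickness $d$. We now argue by induction, for a
term $s\comp k t$. If $\dim t\leq k$, the value of $t$ is the $k$-target of the
value of $s$. So $\dim t\leq\dim s$ by the induction hypothesis, and the
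product has the same value as $s$. The second case is symmetric. In the third
case $s^\circ\comp k t^\circ$ is reduced, and the first remark applies.
\end{proof}

\section{Walks and cells}\label{sec:walks}

\subsection{Walks}

Let $H$ be a finite directed graph, with loops allowed, on a set of vertices
$A$. A {\em walk} is a word $v_1\cdots v_m$ over $A$ in which each
$(v_i,v_{i+1})$ is an edge. We write $v\approx v'$ if $v$ can be turned into
$v'$ by changing one letter at a time, all intermediate words being walks.

Wrochna proved that $\approx$ is PSPACE-complete for some
$H$~\cite{wrochna}. We need to know the shape of the hard instances, and
therefore give a variant of his proof.

By a {\em machine} we mean a deterministic Turing machine with a single tape,
infinite to the right, with blank symbol $\Box$. Its head moves at each step
and never leaves the tape. It accepts by halting in a state $q_f$ on the first
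square of a blank tape.

\begin{proposition}\label{prop:machine}
For each machine there are a graph $H$, a vertex $\beta$, a walk $z_0$, and a
polynomial time map sending each input to a pair $u$, $u'$ of nonempty walks of
equal length, with the following property. For each $\nu\geq 1$, the words
$u\beta^\nu z_0$ and $u'\beta^\nu z_0$ are walks. If the machine uses at most
$\nu$ squares on this input, it accepts if and only if
$u\beta^\nu z_0\approx u'\beta^\nu z_0$.
\end{proposition}
\begin{proof}
Write a configuration as a word of tape symbols between two end marks $\#$, the
scanned symbol $a$ being replaced by $(q,a)$, where $q$ is the state. The
instructions become rules
\[
(q,a)\,b\to a'\,(q',b)\qquad\text{or}\qquad b\,(q,a)\to(q',b)\,a',
\]
where $b$ is any tape symbol. No rule involves $\#$. For an input
$x_1\cdots x_k$, which we may suppose nonempty by adding a blank, consider
\begin{equation}\label{eq:configs}
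\#\,(q_0,x_1)\,x_2\cdots x_k\,\Box^{\nu+1}\,\#
\qquad\text{and}\qquad
\#\,(q_f,\Box)\,\Box^{k+\nu}\,\#,
\end{equation}
where $q_0$ is the initial state. Configurations are stable under the rules
and their inverses, and each has at most one successor. So two of them are
congruent if and only if they have a common descendant, as in~\cite{post}. The
second word has no successor. Hence the words~(\ref{eq:configs}) are congruent
if and only if the machine accepts.

Next, replace each rule $ab\to cd$ by the four rules
\[
ab\leftrightarrow Xb\leftrightarrow XY\leftrightarrow cY\leftrightarrow cd,
\]
where $X$, $Y$ are new letters attached to this rule. Decode a word by replacing
each factor $XY$ by $ab$, each other $X$ by $a$, and each other $Y$ by $d$. A
new rule either leaves the decoded word unchanged or applies an old rule to it.
So the congruence is unchanged on old words, and now each rule modifies a
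single letter.

The vertices of $H$ are the following pairs of sets of letters:
\begin{itemize}
\item $(\{a\},\{b\})$, for all $a$, $b$;
\item $(\{a\},\{b,b'\})$, for each rule $ab\leftrightarrow ab'$;
\item $(\{a,a'\},\{b\})$, for each rule $ab\leftrightarrow a'b$.
\end{itemize}
There is an edge from $(P,Q)$ to $(P',Q')$ when $Q\cap P'\neq\emptyset$. A
{\em reading} of a walk $(P_1,Q_1)\cdots(P_m,Q_m)$ is a word $a_1\cdots a_{m-1}$
with $a_i\in Q_i\cap P_{i+1}$. A word with $a_1=a_{m-1}=\#$ is the only reading
of its {\em associated walk}
\[
(\{\#\},\{a_1\})\,(\{a_1\},\{a_2\})\cdots(\{a_{m-1}\},\{\#\}).
\]
A rule $a_{i-1}a_i\leftrightarrow a_{i-1}a'_i$ is simulated on associated walks
by three changes: vertex $i$ becomes $(\{a_{i-1}\},\{a_i,a'_i\})$, vertex $i+1$
becomes $(\{a'_i\},\{a_{i+1}\})$, and vertex $i$ becomes
$(\{a_{i-1}\},\{a'_i\})$. The other rules are symmetric.

Conversely, let a walk have a reading $a$ with $a_1=a_{m-1}=\#$, and change its
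vertex $i$. The new walk has a reading $a'$ which agrees with $a$ outside
positions $i-1$ and $i$. Suppose $a_{i-1}\neq a'_{i-1}$. Both letters lie in
$Q_{i-1}$, so neither is $\#$, and $i-1\geq 2$. Then $P_{i-1}=\{a_{i-2}\}$, and
$a_{i-2}a_{i-1}\leftrightarrow a_{i-2}a'_{i-1}$ is a rule. In the same way, if
$a_i\neq a'_i$, then $a_ia_{i+1}\leftrightarrow a'_ia_{i+1}$ is a rule. Hence
$a'$ is congruent to $a$.

So the words~(\ref{eq:configs}) are congruent if and only if their associated
walks are related by $\approx$. These walks have the required form, with
$\beta=(\{\Box\},\{\Box\})$ and $z_0=(\{\Box\},\{\#\})\,(\{\#\},\{\#\})$.
\end{proof}

\subsection{The cell of a walk}\label{subsec:cell}

From now on juxtaposition of cells, and powers, refer to $\comp 0$. We attach
to each graph $H$ a finite $3$-polygraph $S_H$. It has one $0$-generator
$\bullet$ and one $1$-generator $\ell$. Its $2$-generators, called
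{\em colours}, have the unit on $\bullet$ as source and target. They are $g$,
$g'$, and one colour $f_{ab}$ for each pair $(a,b)\in A^2$ which is {\em not} an
edge.

By the Eckmann--Hilton argument, $\comp 0$ and $\comp 1$ agree and are
commutative on products of colours. So each finite multiset of colours
determines a $2$-cell, which we denote in the same way. Put
\[
\varphi_a=\sum_b f_{ab},\qquad \varphi'_a=\sum_b f_{ba},\qquad
\kappa=g+g'+\sum_{a,b}f_{ab},
\]
where the sums range over non-edges. The $3$-generators are
\[
\alpha_a:\varphi'_a\,\ell\,\varphi_a\to g'\,\ell\,g\quad(a\in A),
\qquad\qquad \chi:\kappa\to\kappa.
\]

Fix $m\geq 1$, and write $+$ for the product $\comp 1$ of cells having $\ell^m$
as $1$-source and $1$-target. A {\em marking} is a sequence
$M=(M_0,\ldots,M_m)$ of multisets of colours; the elements of $M_i$ are the
{\em tokens in region $i$}. It determines the $2$-cell
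$M_0\,\ell\,M_1\cdots\ell\,M_m$. By exchange, the sum of markings corresponds
to $+$. Inequalities and differences always refer to markings.

Let $I=\{1,\ldots,m\}\times A$. For $j=(i,a)\in I$, put
$\alpha_j=\ell^{i-1}\alpha_a\ell^{m-i}$, and let $p_j$, $q_j$ be the markings
which give its source and target. The cells $\alpha_j$ commute with markings,
since by exchange
\[
\alpha_j+M=M_0\,\ell\cdots M_{i-1}\,\alpha_a\,M_i\cdots\ell\,M_m=M+\alpha_j.
\]
Hence they commute with one another:
\[
\alpha_j+\alpha_k=(\alpha_j+p_k)\comp 2(q_j+\alpha_k)
=(p_k+\alpha_j)\comp 2(\alpha_k+q_j)=\alpha_k+\alpha_j.
\]
For $Z\subseteq I$, we may therefore write $\alpha_Z$, $p_Z$, $q_Z$ for the sums
over $j\in Z$.

Let $K=(0,\kappa,\ldots,\kappa,0)$. A {\em test} is a cell $X$, of any
dimension, such that $\sigma_2X=\tau_2X=K$. It may belong to the free complex
on any polygraph containing $S_H$, and we do not assume that it commutes with
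other cells. The {\em standard test} is $X_m=\ell(\chi\ell)^{m-1}$.

If $X$ is a test and the marking $M_Z=q_Z+p_{I\setminus Z}$ satisfies
$M_Z\geq K$, we define
\[
F(Z,X)=(\alpha_Z+p_{I\setminus Z})\comp 2\bigl(X+(M_Z-K)\bigr)
\comp 2(q_Z+\alpha_{I\setminus Z}).
\]
This applies to the set $Z(v)$ of all pairs $(i,v_i)$, where $v$ is a walk of
length $m$. Indeed, let $0<i<m$. Then $q_{Z(v)}$ provides $g$ and $g'$ in
region $i$. If $(a,b)$ is not an edge, one of $(i,a)$, $(i+1,b)$ lies outside
$Z(v)$ and provides $f_{ab}$. We put
\[
F(v,X)=F(Z(v),X),\qquad F(v)=F(v,X_m).
\]

Let us write this cell explicitly. In the case $m=1$, where $I=A$, put
\[
T_a=\alpha_a+p_{A\setminus\{a\}},\qquad
T'_a=q_a+\alpha_{A\setminus\{a\}},\qquad
M_{\{a\}}=(\lambda_a,\rho_a).
\]
For each edge $(a,b)$, put $\varepsilon_{ab}=\rho_a+\lambda_b-\kappa$. Let
$T(v)=T_{v_1}\cdots T_{v_m}$ and $T'(v)=T'_{v_1}\cdots T'_{v_m}$. By exchange,
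\begin{equation}\label{eq:explicit}
F(v,X)=T(v)\comp 2
\bigl(X+\lambda_{v_1}\ell\,\varepsilon_{v_1v_2}\ell\cdots
\varepsilon_{v_{m-1}v_m}\ell\,\rho_{v_m}\bigr)\comp 2T'(v).
\end{equation}
For fixed $H$, this gives a well-formed $3$-term of length $O(m)$ for $F(v)$.

\begin{lemma}\label{lemma:complete}
If $v\approx v'$, then $F(v,X)=F(v',X)$ for each test $X$.
\end{lemma}
\begin{proof}
We may suppose that $v$ and $v'$ differ exactly at position $i$. Let $Z=Z(v)$,
$j=(i,v'_i)$ and $J=I\setminus(Z\cup\{j\})$. As
$Z\cup\{j\}=Z(v)\cup Z(v')$, it suffices by symmetry to prove that
$F(Z,X)=F(Z\cup\{j\},X)$.

If $(k,a)$ and $(k+1,b)$ both lie in $Z\cup\{j\}$, then $ab$ is a factor of $v$
or of $v'$, so that $(a,b)$ is an edge. As above, it follows that
$q_Z+p_J=K+D$ for a marking $D$. Consider the cell
\begin{equation}\label{eq:middle}
(\alpha_Z+p_j+p_J)\comp 2(X+\alpha_j+D)\comp 2(q_Z+q_j+\alpha_J).
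\end{equation}
By exchange, its middle factor is equal to both
\[
(X+p_j+D)\comp 2(K+\alpha_j+D)\quad\text{and}\quad
(K+\alpha_j+D)\comp 2(X+q_j+D).
\]
Moreover $K+\alpha_j+D=q_Z+\alpha_j+p_J$. With the first decomposition, this
cell merges with the last factor of~(\ref{eq:middle}) into
$q_Z+\alpha_j+\alpha_J$, and we obtain $F(Z,X)$. With the second, it merges with
the first factor into $\alpha_Z+\alpha_j+p_J$, and we obtain $F(Z\cup\{j\},X)$.
\end{proof}

\subsection{Runs}

To prove a converse, we interpret $\free{S_H}$ in a Petri net. The category $R$
below is the usual category of commutative processes~\cite{bd,dmm}.

Here markings have regions $i\in\NN$ and finitely many tokens. The
{\em transitions} are the symbols $\alpha_{i,a}$ for $i\geq 1$, with sources and
targets as above, and the symbols $\chi_i$ for $i\geq 0$, with source and target
$\kappa$ in region $i$. A transition may {\em fire} from any marking containing
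its source, which it then replaces by its target. A {\em run} $(M;s)$ is a
marking together with a sequence of transitions which can fire in turn from it.
A {\em swap} permutes two consecutive transitions, provided the marking reached
just before them contains the sum of their sources.

Runs modulo swaps form a category $R$ under concatenation, with markings as
objects. Additional tokens prevent no firing and no swap, so that
\[
(M;s)+(M';s')=(M+M';ss')
\]
is well defined on classes. Every shuffle of $s$ and $s'$ can fire from $M+M'$,
and in such a shuffle two consecutive transitions of different origins can be
swapped. Hence all shuffles are equivalent. It follows that $+$ is commutative
and preserves concatenation: $R$ is a commutative monoid in categories. The
shift $\theta$, which adds $1$ to all indices $i$, is an endomorphism of this
structure.

We obtain a $3$-category with one $0$-cell and $(\NN,+)$ as $1$-cells, as
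follows. There are $2$-cells from $m$ to $m'$ only if $m=m'$, and the $2$-cells
and $3$-cells over $m$ form a copy of $R$. The product $\comp 2$ is
concatenation, $\comp 1$ is $+$, and
\[
(m,x)\comp 0(m',x')=(m+m',\,x+\theta^mx').
\]
This last product is associative and unital. It preserves the other two because
$\theta$ does and $+$ is commutative. By freeness, there is a morphism from
$\free{S_H}$ to this $3$-category, sending $\ell$ to $1$, each colour to a token
in region $0$, and $\alpha_a$, $\chi$ to the runs which fire $\alpha_{1,a}$,
$\chi_0$ from their sources.

\begin{proposition}\label{prop:walks}
For walks $v$, $v'$ of the same length $m$, we have $F(v)=F(v')$ in
$\free{S_H}$ if and only if $v\approx v'$.
\end{proposition}
\begin{proof}
One implication is lemma~\ref{lemma:complete}. For the other, call a run
{\em full} if it starts from $p_I$ and its transitions are the $\alpha_j$,
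$j\in I$, and $\chi_1,\ldots,\chi_{m-1}$, each occurring once. The {\em word} of
a full run has as its $i$-th letter the vertex $a$ for which $\alpha_{i,a}$
fires earliest.

This word is a walk. Let $a$, $b$ be its letters at positions $i$, $i+1$.
Initially, region $i$ contains neither $g$ nor $g'$, and exactly two tokens of
each other colour. Since $\chi_i$ needs $g$ and $g'$, it fires after both
$\alpha_{i,a}$ and $\alpha_{i+1,b}$. If $(a,b)$ were not an edge, these two
transitions would have consumed both tokens $f_{ab}$ of region $i$. No
transition increases the number of such tokens, so $\chi_i$ could not fire.

A swap takes a full run to a full run, and changes at most one letter of its
word. Finally, the image of $F(v)$ is the class of a full run which begins with
the transitions $\alpha_{i,v_i}$, and whose word is therefore $v$. Hence
$F(v)=F(v')$ implies $v\approx v'$.
\end{proof}

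\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:fixed}
For each fixed $n\geq 3$, the word problem for $n$-polygraphs is
PSPACE-complete. Moreover, there is a finite $3$-polygraph over which the
equality of well-formed $3$-terms is PSPACE-complete.
\end{theorem}

\begin{theorem}\label{thm:general}
The word problem for polygraphs is EXPSPACE-complete. It remains EXPSPACE-hard
when the data are known to define a polygraph and the two terms are known to be
well-formed.
\end{theorem}

Both upper bounds follow from the next statement, whose proof occupies
appendix~\ref{annex:space}.

\begin{theorem}\label{thm:space}
The instances of length $N$ and dimension $n\geq 1$ can be decided, by a single
algorithm, in space $N^{O(n^2)}$.
\end{theorem}

For the lower bound in theorem~\ref{thm:fixed}, apply
proposition~\ref{prop:machine} to a machine which decides a PSPACE-complete
language in polynomial space, and take $\nu$ to be its space bound. By
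proposition~\ref{prop:walks}, an input is accepted if and only if
$F(u\beta^\nu z_0)=F(u'\beta^\nu z_0)$. The polygraph $S_H$ does not depend on
the input, and~(\ref{eq:explicit}) yields well-formed terms for both cells in
polynomial time. This proves theorem~\ref{thm:fixed}.

We turn to the lower bound in theorem~\ref{thm:general}. Consider a machine
using at most $2^k$ squares, where $k\geq 1$ is polynomial in the length of the
input. Let $H$, $\beta$, $z_0$, $u$, $u'$ be given by
proposition~\ref{prop:machine}. Let $d$ be the length of $u$ and $u'$, and let
$z=\beta^{2^k+1}z_0$, of length $e$. The input is accepted if and only if
$uz\approx u'z$. We shall express this by an equation between short well-formed
terms.

\step{1} We separate the part of~(\ref{eq:explicit}) which depends on $z$. Put
\begin{eqnarray*}
U(u) & = & \lambda_{u_1}(\ell\,\varepsilon_{u_1u_2})\cdots
  (\ell\,\varepsilon_{u_{d-1}u_d})(\ell\,\varepsilon_{u_d\beta}),\\
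Y & = & (\ell\,\chi\,\varepsilon_{z_1z_2})\cdots
  (\ell\,\chi\,\varepsilon_{z_{e-1}z_e})\,\ell\,\rho_{z_e},
\end{eqnarray*}
and let $W$ be the triple of $3$-cells $(T(z),Y,T'(z))$. Let
$x_0=(\ell\kappa)^d$. For any cell $x$ with $\sigma_2x=\tau_2x=x_0$, and any
triple $V=(V_1,V_2,V_3)$ with the same $2$-sources and $2$-targets as $W$, the
following cell is defined:
\[
\Phi_u(x,V)=\bigl(T(u)\,V_1\bigr)\comp 2
\bigl((x\comp 1U(u))\,V_2\bigr)\comp 2\bigl(T'(u)\,V_3\bigr).
\]
We define $\Phi_{u'}$ in the same way. The cell $x\,X_e$ is a test for walks of
length $d+e$, and by~(\ref{eq:explicit}) and exchange,
\begin{equation}\label{eq:phi}
\Phi_u(x,W)=F(uz,\,x\,X_e).
\end{equation}

For $x=x_0$, the dependence on $u$ disappears. Indeed
$x_0\comp 1U(u)=(\tau_2T(u))\,\lambda_\beta$, so that by exchange
\[
\Phi_u(x_0,V)=\bigl(T(u)\comp 2T'(u)\bigr)\,
\bigl(V_1\comp 2(\lambda_\beta V_2)\comp 2V_3\bigr).
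\]
Now $T_a\comp 2T'_a=\alpha_A$ for each $a$, whence
$T(u)\comp 2T'(u)=(\alpha_A)^d$. Therefore
\begin{equation}\label{eq:notest}
\Phi_u(x_0,V)=\Phi_{u'}(x_0,V).
\end{equation}

\step{2} We enlarge the polygraph. Let $S_H[\yy]$ be obtained by adjoining a
$4$-generator $\yy$ whose source and target are both the unit $3$-cell on $x_0$.

The three cells of $W$ are of the form $c^{2^k}c'$, where $c$ is respectively
\[
T_\beta,\qquad \ell\,\chi\,\varepsilon_{\beta\beta},\qquad T'_\beta,
\]
and $c'$ does not depend on the input. For each of these three cells $c$, put
$c_0=c$ and adjoin generators
\[
c_j:c_{j-1}\,c_{j-1}\to c_{j-1}\,c_{j-1}
\]
of dimension $j+3$, for $1\leq j\leq k$. Call $S$ the resulting polygraph. By
induction, $\sigma_3c_j=\tau_3c_j=c^{2^j}$, and there is a retraction
\[
r:\free S\to\free{S_H[\yy]}
\]
sending $c_j$ to the unit on $c^{2^j}$.

Let $\widehat W$ be the triple of the cells $c_k\,c'$. Then
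$\sigma_3\widehat W=\tau_3\widehat W=r(\widehat W)=W$. Our instance consists of
$S$ and the equation
\begin{equation}\label{eq:instance}
\Phi_u(\yy,\widehat W)=\Phi_{u'}(\yy,\widehat W).
\end{equation}
Both sides are well-formed $(k{+}3)$-terms, and the instance can be written down
in polynomial time.

\step{3} Suppose that $uz\approx u'z$. We have $\yy=\yy\comp 3x_0$ and,
componentwise, $\widehat W=W\comp 3\widehat W$. The other cells in the definition
of $\Phi_u$ have thickness $\leq 3$, hence are idempotent for $\comp 3$. So
exchange gives
\[
\Phi_u(\yy,\widehat W)=\Phi_u(\yy,W)\comp 3\Phi_u(x_0,\widehat W),
\]
and likewise for $u'$. The first factors agree by~(\ref{eq:phi}) and
lemma~\ref{lemma:complete}. The second factors agree by~(\ref{eq:notest}).
Hence~(\ref{eq:instance}) holds.

\step{4} Suppose conversely that~(\ref{eq:instance}) holds. Applying $r$, we get
\[
\Phi_u(\yy,W)=\Phi_{u'}(\yy,W)
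\]
in $\free{S_H[\yy]}$. Each side is given by a term with a single occurrence of
$\yy$ and with products $\comp 0$, $\comp 1$, $\comp 2$ only, that is, by a thin
context. By lemma~\ref{lemma:thin} of appendix~\ref{annex:contexts}, the
equality persists when $\yy$ is replaced by the $3$-cell
$(\ell\chi)^d:x_0\to x_0$. Since $(\ell\chi)^dX_e=X_{d+e}$,
equation~(\ref{eq:phi}) gives $F(uz)=F(u'z)$. Thus $uz\approx u'z$ by
proposition~\ref{prop:walks}, and theorem~\ref{thm:general} is proved.

\medskip

By the space hierarchy theorem, the general word problem cannot be solved in
polynomial space, let alone in polynomial time. The same holds for recognizing
well-formed terms, because two well-formed $n$-terms $s$, $t$ have the same
value exactly when $s\comp n t$ is well-formed. Our lower bounds do use
generators whose boundaries are units, and we make no claim of hardness for
polygraphs without such generators.

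\appendix

\section{Weights and contexts}\label{annex:contexts}

\subsection{Weights of factors}\label{subsec:weights}

Makkai's proof of decidability rests on a counting function which bounds the
decompositions of a cell~\cite{makkai}; a related function appears
in~\cite{henry}. We need explicit estimates, and obtain them from the weights of
the iterated sources.

Let $S$ be an $n$-polygraph, and $N\geq 1$ an integer such that
$\wt k(\tau_k\alpha)\leq N$ for all $k$ and all $(k{+}1)$-generators $\alpha$.
Then each cell $x$ satisfies
\begin{equation}\label{eq:growth}
\wt k(\tau_kx)\leq\wt k(\sigma_kx)+N\,\wt{k+1}(\sigma_{k+1}x).
\end{equation}
To see this, replace $x$ by $\sigma_{k+1}x$ and argue by induction on a
$(k{+}1)$-term. The inequality holds for leaves. For a product $\comp j$ with
$j<k$, we add the inequalities for the two factors. For a product $\comp k$, we
chain them.

Define $\mu_{n+1}(x)=0$ and, for $0\leq k\leq n$,
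\[
\mu_k(x)=\wt k(\sigma_kx)+N\mu_{k+1}(x).
\]

\begin{lemma}\label{lemma:factor}
If $x=y\comp k z$, then $\mu_j(y)\leq\mu_j(x)$ and $\mu_j(z)\leq\mu_j(x)$ for
all $j$.
\end{lemma}
\begin{proof}
If $k\geq n$, then $x=y=z$. Let $k<n$. For $j>k$,
equations~(\ref{eq:boundary}) and~(\ref{eq:additive}) give
$\mu_j(x)=\mu_j(y)+\mu_j(z)$. For $j=k$, the claim about $y$ follows from
$\sigma_ky=\sigma_kx$. As for $z$, we have $\sigma_kz=\tau_ky$, so that
by~(\ref{eq:growth})
\[
\mu_k(z)\leq\wt k(\sigma_ky)+N\mu_{k+1}(y)+N\mu_{k+1}(z)=\mu_k(x).
\]
For $j<k$, the three cells have the same $j$-source, and we conclude by downward
induction on $j$.
\end{proof}

Fix $B\geq 1$, and call $x$ {\em small} if $\mu_j(x)\leq B$ for all $j$. By
lemma~\ref{lemma:factor}, the factors of a small cell are small. So are its
iterated sources and targets, which are factors by the unit laws.

\begin{lemma}\label{lemma:size}
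A well-formed reduced term with small value has at most $L=(2B+1)^{n+1}$ leaves.
\end{lemma}
\begin{proof}
Let $L_d$ be the number of leaves of dimension $\geq d$, so that $L_{n+1}=0$.
Fix $d\leq n$, and call a node $\comp k$ {\em high} if $k\geq d$. Both subterms
at a high node contain a leaf of dimension $>d$. So there are at most
$\max(0,L_{d+1}-1)$ high nodes.

Call {\em head} the whole term, as well as each immediate subterm at a high node.
There are at most $\max(1,2L_{d+1})$ heads. Assign each leaf of dimension $d$ to
the smallest head containing it. The path from this head to the leaf meets only
products $\comp k$ with $k<d$, for which $\wt d\circ\sigma_d$ is additive. Weights
being nonnegative, a head with value $y$ receives at most $\wt d(\sigma_dy)$
leaves. This is at most $B$, since $y$ is small. Hence
\[
L_d\leq L_{d+1}+B\max(1,2L_{d+1})\leq(2B+1)\max(1,L_{d+1}),
\]
and $L_0\leq L$.
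\end{proof}

\subsection{Thin contexts}

Let $S$ be an $n$-polygraph, with $n\geq 1$, and let $x$ be an $n$-cell of
$\free S$. Let $S[\yy]$ be obtained by adjoining an $(n{+}1)$-generator
$\yy:x\to x$.

\begin{definition}
A {\em thin context} is a well-formed term $c[\yy]$ over $S[\yy]$, in which
$\yy$ occurs exactly once and all nodes $\comp k$ have $k<n$.
\end{definition}
Replacing $\yy$ by any $n$-cell $y$ parallel to $x$ yields an $n$-cell $c[y]$.
In~\cite{metayer}, a context of lower dimension is attached to a thin context in
order to compute its source. We need to know that it depends only on the value
of $c[\yy]$; compare the treatment of contexts in~\cite{makkai,forest}. As no
morphism fixing $S$ sends $\yy$ to $y$ unless $y=x$, this calls for an argument.

\begin{lemma}\label{lemma:thin}
If two thin contexts $c[\yy]$, $c'[\yy]$ have the same value, then $c[y]=c'[y]$
for each $n$-cell $y$ parallel to $x$.
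\end{lemma}
\begin{proof}
We extend the $n$-category $\free S$ to an $(n{+}1)$-category $E$. Its
$(n{+}1)$-cells are the pairs $(a,e):a\to a$, where $a$ is an $n$-cell and the
{\em label} $e$ is either an $n$-cell parallel to $a$, or one of two new symbols
$\bot$, $\top$. The unit on $a$ is $(a,\bot)$.

Products are computed in $\free S$ on first components. The label of a product is
$\bot$ if both labels are $\bot$. If one label is an $n$-cell $b$ and the other
is $\bot$, we put
\begin{eqnarray*}
(a,b)\comp k(a',\bot) & = & (a\comp k a',\,b\comp k a')\qquad(k<n),\\
(a',\bot)\comp k(a,b) & = & (a'\comp k a,\,a'\comp k b)\qquad(k<n),\\
(a,b)\comp n(a,\bot) & = & (a,\bot)\comp n(a,b)\ \ =\ \ (a,b).
\end{eqnarray*}
In all other cases the label is $\top$.

The unit laws are clear. Consider an instance of associativity or exchange. If
all labels are $\bot$, it holds because it does in $\free S$. If some label is
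$\top$, or two labels differ from $\bot$, both sides have label $\top$. There
remains the case where one argument is $(a,b)$ and the others are units. If the
axiom does not involve $\comp n$, the two labels are the two sides of the same
axiom in $\free S$, with $b$ in place of $a$. For the associativity of $\comp n$,
both labels are $b$. For the exchange of $\comp k$ with $\comp n$, both are
$b\comp k a'$ or both are $a'\comp k b$, where $a'$ is the other factor of
$\comp k$. So $E$ is an $(n{+}1)$-category.

By freeness, the identity of $\free S$ extends to a morphism $\free{S[\yy]}\to E$
sending $\yy$ to $(x,y)$. By induction on $c$, it sends the value of $c[\yy]$ to
$(c[x],c[y])$. The lemma follows.
\end{proof}

\section{The space bound}\label{annex:space}

We now prove theorem~\ref{thm:space}. We first show that an equality between
small cells has a proof in which all terms are short, and then search for such a
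proof.

\step{1} Let $S$ be an $n$-polygraph. A {\em move} replaces a subterm of a term
according to one of the following rules, read in either direction:
\[
\begin{array}{rcll}
(r\comp k s)\comp k t & \leftrightarrow & r\comp k(s\comp k t), & \\
(q\comp j r)\comp k(s\comp j t) & \leftrightarrow &
  (q\comp k s)\comp j(r\comp k t) & \text{if }k<j,\\
s\comp k t & \leftrightarrow & s & \text{if }\dim t\leq k,\\
s\comp k t & \leftrightarrow & t & \text{if }\dim s\leq k.
\end{array}
\]
Moves are purely syntactic. A move between two well-formed terms preserves the
value. By lemma~\ref{lemma:prune}, a well-formed term $t$ is joined to $t^\circ$,
through well-formed terms, by moves which decrease the number of leaves.

\begin{lemma}\label{lemma:moves}
Two well-formed $d$-terms with the same value are joined by moves through
well-formed $d$-terms.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $C$ be the set of
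classes $[t]$ of well-formed $d$-terms under moves. If the value of $t$ has
thickness $<d$, then $t^\circ$ is a $(d{-}1)$-term. So, by the induction
hypothesis, each $(d{-}1)$-cell is the value of exactly one class.

We extend the $(d{-}1)$-category underlying $\free S$ by taking $C$ as set of
$d$-cells. The source and target of a class are those of its value. The unit on
a $(d{-}1)$-cell is the unique class with this value, and
$[s]\comp k[t]=[s\comp k t]$ for composable classes. Associativity, exchange and
the unit laws are instances of moves. Units are compatible with products by
uniqueness. So we have a $d$-category.

By freeness, there is a morphism from the $d$-cells of $\free S$ to $C$ which is
the identity in lower dimensions and sends each $d$-generator to its class. By
induction on $t$, it sends the value of $t$ to $[t]$. Hence the value determines
the class.
\end{proof}

\step{2} We bound the intermediate terms, with the notations of
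section~\ref{subsec:weights}.

\begin{lemma}\label{lemma:short}
Two well-formed reduced $d$-terms with the same small value are joined by moves
through well-formed $d$-terms having at most $5L$ leaves.
\end{lemma}
\begin{proof}
Take a chain given by lemma~\ref{lemma:moves} and prune all its terms, which does
not affect its ends. It suffices to join $t_1^\circ$ to $t_2^\circ$ within the
bound, whenever $t_1=c[s_1]$ and $t_2=c[s_2]$ are consecutive in the chain. Here
$c$ is a term with one hole, and $s_1$, $s_2$ are the two sides of a rule.

The terms $s_1$, $s_2$ have the same value, hence the same dimension by
lemma~\ref{lemma:prune}. So pruning makes the same choices at the nodes of $c$ in
both terms. If it discards the hole, then $t_1^\circ=t_2^\circ$. Otherwise
$t_i^\circ=c'[s_i^\circ]$ for a common $c'$, which has at most $L$ leaves by
lemma~\ref{lemma:size}.

Let $s'_i$ be obtained from $s_i$ by pruning each of the subterms named in the
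rule. There are at most four of these, and their values are small. So $c'[s'_i]$
is a well-formed $d$-term with at most $5L$ leaves. One move joins $c'[s'_1]$ to
$c'[s'_2]$. Since $(s'_i)^\circ=s_i^\circ$, decreasing moves join $c'[s'_i]$ to
$t_i^\circ$.
\end{proof}

\step{3} Consider an instance of length $N\geq\max(n,2)$, and suppose for the
moment that its data define a polygraph $S$. This $N$ satisfies the condition of
section~\ref{subsec:weights}.

For any term $t$, we define $k$-terms $\sigma_kt$ and $\tau_kt$ recursively. At a
node we use the formulas~(\ref{eq:boundary}). A leaf of dimension $\leq k$ is left
unchanged. For a leaf of dimension $>k$, we apply $\sigma_k$ to its source term,
or $\tau_k$ to its target term. This multiplies the number of leaves by at most
$N^n$. If $t$ is well-formed, so are $\sigma_kt$ and $\tau_kt$, and they have the
expected values.

In particular, if $x$ is the value of a well-formed term occurring in the
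instance, then $\wt k(\sigma_kx)\leq N^{n+1}$ for all $k$. Thus $x$ is small for
\[
B=(n+1)N^{2n+1},
\]
and with this choice $L=N^{O(n^2)}$.

\step{4} We define two mutually recursive tests.
\begin{itemize}
\item $\Wf(t)$ succeeds if
  $\Eq_k\bigl((\tau_ks)^\circ,(\sigma_ks')^\circ\bigr)$ succeeds for each subterm
  $s\comp k s'$ of $t$.
\item Let $G_d$ be the graph whose vertices are the $d$-terms with at most $5L$
  leaves on which $\Wf$ succeeds, and whose edges are the moves. $\Eq_d(s,t)$
  succeeds if $s$ and $t$ are vertices of $G_d$ in the same component.
\end{itemize}
On a $d$-term, $\Wf$ only calls $\Eq_k$ with $k<d$, so the recursion terminates.
We claim that:
\begin{enumerate}
\item a $d$-term on which $\Wf$ succeeds is well-formed, and $\Wf$ succeeds on each
  well-formed $d$-term with small value;
\item if $\Eq_d(s,t)$ succeeds, then $s$, $t$ are well-formed with the same value,
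  and $\Eq_d$ succeeds on any two well-formed reduced $d$-terms with the same
  small value.
\end{enumerate}
Assume both claims below $d$. The first claim follows by induction on the term,
because the factors of a small cell, and their sources and targets, are small.
The second follows from the first and from lemma~\ref{lemma:short}, as all the
terms in a chain have the same value.

\step{5} The algorithm examines the generators by increasing dimension. Once those
of dimension $\leq k$ are known to form a polygraph, it checks with $\Wf$ that the
source and target of each $(k{+}1)$-generator are well-formed. If $k\geq 1$, it
checks that they are parallel, by applying $\Eq_{k-1}$ to their pruned
$(k{-}1)$-sources and to their pruned $(k{-}1)$-targets. Finally it runs $\Wf(s)$,
$\Wf(t)$ and $\Eq_n(s^\circ,t^\circ)$ on the two given terms. By steps~3 and~4,
all these tests succeed if and only if the instance is positive.

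By Savitch's theorem~\cite{savitch}, reachability in a graph whose vertices are
words of $b$ bits is decidable in space $O(b^2)$, plus the space needed to
recognize vertices and edges. For $G_d$ we have $b=O(L\log N)$. A call to $\Wf$
stores terms with at most $5LN^n$ leaves. The recursion has depth $O(n)$, and
successive calls reuse the same space. Hence the total space is polynomial in $N$,
$N^n$ and $L$, that is $N^{O(n^2)}$. This proves theorem~\ref{thm:space}.

\end{document}
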